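\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\X{{\mathcal X}}
\def\p{\partial}

\begin{document}
\title[A Short Proof of a Uniqueness Theorem]
{A Short Proof of the Uniqueness Theorem for the Frobenius Manifolds of Orbifold Projective Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Ishibashi, Shiraishi and Takahashi which characterizes the Frobenius manifold of an orbifold projective line by its initial conditions. The degree zero part of the potential is recovered from a linear slice, and each remaining part from a linear system of first order.
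\end{abstract}
\maketitle

\section{Introduction}

By the work of Abramovich--Graber--Vistoli \cite{agv} and Chen--Ruan \cite{cr}, the genus zero Gromov--Witten invariants of a projective orbifold $\X$ assemble into a solution $\F_0^\X$ of the WDVV equations. The orbifold cohomology $H^*_{orb}(\X,\CC)$ thereby becomes a formal Frobenius manifold. To identify it with a Frobenius manifold of another origin, one needs a short list of properties which determines it.

Fix positive integers $a_1\le a_2\le a_3$ and put
\[
A=(a_1,a_2,a_3),\qquad \mu_A=2+\sum_{i=1}^3(a_i-1),\qquad
\chi_A=2-\sum_{i=1}^3\Big(1-\frac1{a_i}\Big).
\]
Ishibashi--Shiraishi--Takahashi \cite{ist} found such a list for the projective line $\PP^1_A$ with orbifold points of orders $a_1,a_2,a_3$. It is phrased in coordinates $t_1$, $t_{i,j}$ $(1\le i\le 3,\ 1\le j<a_i)$, $t_{\mu_A}$. We write $\p_1,\p_{i,j},\p_{\mu_A}$ for the coordinate vector fields, and
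\[
q=e^{t_{\mu_A}},\qquad R=\CC[[t_{i,j}]],\qquad \sigma=\prod_{i:\,a_i\ge2}t_{i,1}.
\]
An index $i$ with $a_i=1$ contributes no coordinates, and an empty product is $1$. The purpose of this paper is to give a short proof of their theorem.

\begin{thm*}[Theorem~\ref{first}]
Up to isomorphism, exactly one Frobenius manifold of rank $\mu_A$ and dimension one has flat coordinates as above with the following properties.
\begin{enumerate}
\item[(i)] Its unit is $e=\p_1$ and its Euler field is
\[
E=t_1\p_1+\sum_{i,j}\Big(1-\frac{j}{a_i}\Big)t_{i,j}\p_{i,j}+\chi_A\p_{\mu_A}.
\]
\item[(ii)] Its metric has $\eta(\p_1,\p_{\mu_A})=1$ and $\eta(\p_{i,j},\p_{k,l})=\delta_{i,k}\,\delta_{j+l,a_i}/a_i$.
\item[(iii)] The restriction $\Phi=\F|_{t_1=0}$ of its potential lies in $R[[q]]$, and $E\Phi=2\Phi$.
\item[(iv)] $\Phi|_{q=0}=\G^{(1)}+\G^{(2)}+\G^{(3)}$, where $\G^{(i)}$ involves only $t_{i,1},\dots,t_{i,a_i-1}$.
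\item[(v)] Setting $t_1$, $q$ and all $t_{i,j}$ equal to zero in the structure constants gives an algebra isomorphic to
\[
\CC[x_1,x_2,x_3]\big/\big(x_ix_k,\ a_ix_i^{a_i}-a_kx_k^{a_k}\big)_{i\ne k},
\]
with $\p_{i,1}$ corresponding to $x_i$.
\item[(vi)] The coefficient of $\sigma q$ in $\Phi$ is $1$.
\end{enumerate}
\end{thm*}

The authors of \cite{ist} also showed that (iv) is redundant if at most one $a_i$ equals $2$, and that if exactly two of them equal $2$ it can be replaced by a symmetry:
\begin{enumerate}
\item[(iv$'$)] Whenever $a_i=a_k$, exchanging $t_{i,j}$ with $t_{k,j}$ for all $j$ leaves $\F$ unchanged.
\end{enumerate}
The proof of the theorem does not need this supplement, but we reprove it as well (Proposition~\ref{sep}). Existence comes from geometry, as it does in \cite{ist}.

\begin{thm*}[Theorem~\ref{second}]
The Frobenius manifold with potential $\F_0^{\PP^1_A}$ has the properties {\rm (i)--(vi)}.
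\end{thm*}

The uniqueness proof in \cite{ist} treats the Taylor coefficients of $\Phi=\sum_m\Phi_mq^m$ one at a time. Those of $\Phi_0$ and $\Phi_1$ are found together, by an induction in four steps with further cases, and another induction handles $m\ge2$. Shiraishi \cite{sh} extended this proof to any number of orbifold points. We work instead with whole series, and with the slice on which $t_{i,j}=0$ for all $j\ge2$. At $q=0$, a degree count and (vi) give the multiplication by $\p_{i,1}$ on the slice, and this determines $\Phi_0$ with no further reference to $\Phi_1$. For each $m\ge1$, the difference of two candidates for $\Phi_m$ then solves a linear system of first order. Any solution is determined by its restriction to the slice, which is a multiple of $\sigma^m$. Homogeneity excludes this monomial for $m\ge2$, and (vi) does so for $m=1$. The argument is the same for every $A$.

Several ingredients come from earlier work. The passage from the slice to the whole space in Proposition~\ref{zero} is the argument of Hertling--Manin \cite[Lemma~2.9]{hm}, which descends from the first reconstruction theorem of Kontsevich--Manin \cite{km}; we include the few lines that it takes. The WDVV equation in Lemma~\ref{linear} is used coefficient by coefficient in \cite{ist}. The degree count of Lemma~\ref{slice} appears, for the Gromov--Witten potential, in Ke's proof of semisimplicity \cite[Section~3]{ke}, as does a case of Lemma~\ref{linear} with $m=1$. Our contribution is to combine these so that the analysis of individual coefficients becomes unnecessary. For special $A$, the Frobenius manifold of $\PP^1_A$ had been determined before \cite{ist} by Milanov--Tseng \cite{mt} ($a_1=1$), Rossi \cite{r} ($\chi_A>0$) and Krawitz--Shen \cite{ks} ($\chi_A=0$).

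\section{Preliminary}

We use only the following basic notions from \cite{d}.

\begin{defn}
A \emph{Frobenius manifold of rank $\mu$ and dimension $d$} is a complex or formal manifold $M$ of dimension $\mu$ with a flat metric $\eta$, a commutative associative $\O_M$-bilinear product $\circ$ on $\T_M$ having a flat unit $e$, and a vector field $E$ such that $\mathrm{Lie}_E(\circ)=\circ$ and $\mathrm{Lie}_E(\eta)=(2-d)\eta$. One requires that locally there is a function $\F$, the \emph{potential}, with
\[
\eta(u\circ v,w)=uvw\F
\]
for all flat vector fields $u,v,w$.
\end{defn}

Juxtaposition of vector fields always means composition of derivations. Associativity gives the WDVV equations
\begin{equation}\label{wdvv}
\eta(u_1\circ u_2,u_3\circ u_4)=\eta(u_1\circ u_3,u_2\circ u_4).
\end{equation}

Suppose that $d=1$ and that (i)--(iii) hold. The values of $\eta$ on the flat frame which are not listed in (ii) vanish, because $\mathrm{Lie}_E(\eta)=\eta$. Since $\p_1uv\F=\eta(u,v)$, we have, up to irrelevant terms of order at most two,
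\begin{equation}\label{potential}
\F=\frac12t_1^2t_{\mu_A}+\frac12t_1\sum_{i,j}\frac{t_{i,j}t_{i,a_i-j}}{a_i}+\Phi,
\qquad \Phi=\sum_{m\ge0}\Phi_mq^m,\quad \Phi_m\in R.
\end{equation}
Thus the series $\Phi$ determines the structure, which we regard as a formal one. With the weights $\deg t_{i,j}=1-j/a_i$ and $\deg q=\chi_A$, the series $\Phi$ is homogeneous of degree $2$. Note that $\deg(\sigma q)=2$.

\section{A Uniqueness Theorem}

We call the coordinates \emph{normalized} if the isomorphism in (v) sends $\p_{i,j}$ to $x_i^j$ for all $i,j$.

\begin{thm}\label{first}
There is a Frobenius manifold of rank $\mu_A$ and dimension one satisfying {\rm (i)--(vi)}, and it is unique up to isomorphism. More precisely, its coordinates can be normalized without losing {\rm (i)--(vi)}, and in normalized coordinates $\Phi$ depends only on $A$.
\end{thm}

\begin{rem}
Some normalization is needed to fix $\Phi$ itself. If $a_3=5$, for instance, the substitution $(t_{3,2},t_{3,3})\mapsto(ct_{3,2},c^{-1}t_{3,3})$ preserves (i)--(vi). In \cite{sh} the normalization is part of (v).
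\end{rem}

Existence is proved in Section~\ref{gw}. For uniqueness, let $V$ be the $\CC$-span of the $\p_{i,j}$, and put
\[
\{f,g\}=\sum_{i,j}a_i\,(\p_{i,j}f)(\p_{i,a_i-j}g).
\]
Let $*$ be the reduction of $\circ$ modulo $q$. It is a commutative associative product, with unit $\p_1$, on the free $R$-module spanned by the flat frame. By \eqref{potential}, for $u,v\in V$,
\begin{equation}\label{star}
u*v=\eta(u,v)\,\p_{\mu_A}+\{uv\Phi_0,\,\cdot\,\},\qquad
u*\p_{\mu_A}=\p_{\mu_A}*\p_{\mu_A}=0.
\end{equation}
The slice is defined by the ideal $I=(t_{i,j}:j\ge2)$ of $R$. We have $\bigcap_nI^n=0$, and inspection of monomials shows that
\begin{equation}\label{taylor}
f\in I\ \text{ and }\ \p_{i,j}f\in I^n\text{ for all $i$ and all $j\ge2$}
\quad\Longrightarrow\quad f\in I^{n+1}.
\end{equation}

\begin{lem}\label{linear}
Assume {\rm (i)--(iii)}. For $u,v\in V$ and $m\ge1$, the derivative of $\Phi_mq^m$ along the vector field $u*v$ is
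\begin{equation}\label{key}
(u*v)(\Phi_mq^m)=\frac{q^m}{m^2}\sum_{\substack{k+l=m\\ k,l\ge1}}
\Big(kl\,\{u\Phi_k,v\Phi_l\}-l^2\{uv\Phi_k,\Phi_l\}\Big).
\end{equation}
In particular, $(u*v)(\Phi_1q)=0$.
\end{lem}

\begin{proof}
Equation \eqref{wdvv} for $(u,v,\p_{\mu_A},\p_{\mu_A})$ reads
\[
\eta(u,v)\,\p_{\mu_A}^3\Phi+\{uv\Phi,\p_{\mu_A}^2\Phi\}=\{u\p_{\mu_A}\Phi,v\p_{\mu_A}\Phi\}.
\]
Take the terms containing $q^m$ and use \eqref{star}.
\end{proof}

\subsection{$\Phi_0$ is determined}\label{s1}

In this subsection and the next we assume (i)--(vi).

\begin{lem}\label{slice}
Let $a_i\ge2$. Then $\p_{i,1}*\p_{k,l}=0$ for $k\ne i$, and there are nonzero constants $b_{i,j}$ such that, modulo $I$,
\begin{align}
\p_{i,1}*\p_{i,j-1}&\equiv b_{i,j}\,\p_{i,j}\qquad(2\le j<a_i),\label{shift}\\
a_i\,\p_{i,1}*\p_{i,a_i-1}&\equiv\p_{\mu_A}-t_{i,1}\p_{i,1}.\label{top}
\end{align}
In normalized coordinates all $b_{i,j}$ equal $1$.
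\end{lem}

\begin{proof}
By (iv) and \eqref{star}, if $k\ne i$ then $\p_{i,1}*\p_{k,l}=0$ and $\p_{k,l}$ does not occur in $\p_{i,1}*\p_{i,j}$. The coefficient of $\p_{i,l}$ in $\p_{i,1}*\p_{i,j}$ is $a_i\p_{i,1}\p_{i,j}\p_{i,a_i-l}\G^{(i)}$, which has degree $(j+1-l)/a_i$. Modulo $I$ it can only contain a monomial $t_{i,1}^n$ with
\[
n(a_i-1)=j+1-l\le a_i-1.
\]
So either $n=0$ and $l=j+1$, or $n=1$ and $(j,l)=(a_i-1,1)$. This gives \eqref{shift}, and also \eqref{top} with an unknown constant $\kappa_i$ in front of $t_{i,1}\p_{i,1}$. Lemma~\ref{linear} with $m=1$ now yields
\[
\Phi_1-\kappa_i\,t_{i,1}\p_{i,1}\Phi_1\in I.
\]
By (vi), the coefficient of $\sigma$ on the left is $1-\kappa_i$. Hence $\kappa_i=1$.

The algebra in (v) has dimension $\mu_A$ and is spanned by the $\mu_A$ elements $1$, $x_i^j$ $(1\le j<a_i)$ and $x_3^{a_3}$, so none of them is zero. In this algebra \eqref{shift} gives $x_i^j=b_{i,2}\cdots b_{i,j}\,\p_{i,j}$, which proves the assertions on $b_{i,j}$.
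\end{proof}

\begin{lem}\label{normal}
After rescaling the $t_{i,j}$ and translating $t_{\mu_A}$, we may assume that the coordinates are normalized.
\end{lem}

\begin{proof}
We may suppose $a_3\ge2$. By Lemma~\ref{slice}, in the algebra of (v) each $x_i^j$ with $1\le j<a_i$ is a nonzero multiple of $\p_{i,j}$, and the common value of the $a_ix_i^{a_i}$ is $c\,\p_{\mu_A}$ with $c\ne0$. Choose $\lambda_i$ with $\lambda_i^{a_i}=1/c$, and rescale $t_{i,j}$ so that $\p_{i,j}$ corresponds to $(\lambda_ix_i)^j$. This does not affect (i), (iii) or (iv). It preserves (ii), because
\[
\eta\big((\lambda_ix_i)^j,(\lambda_ix_i)^{a_i-j}\big)=\eta(\p_1,\p_{\mu_A}/a_i)=1/a_i.
\]
Since $x_i\mapsto\lambda_ix_i$ is an automorphism of the algebra, (v) holds in normalized form. The coefficient of $\sigma q$ is still nonzero, and a translation of $t_{\mu_A}$, that is, a rescaling of $q$, makes it $1$.
\end{proof}

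From now on, let $\Phi$ and $\Phi'$ come from two structures satisfying (i)--(vi) in normalized coordinates.

\begin{prop}\label{zero}
We have $\Phi_0=\Phi'_0$.
\end{prop}

\begin{proof}
Let $C_u$ and $C'_u$ be the matrices of $u*$ in the flat frame for the two structures, and abbreviate $C_{\p_{i,j}}$ to $C_{i,j}$. By \eqref{star} we have $C_{\p_{\mu_A}}=C'_{\p_{\mu_A}}$ and $\p_{i,j}C_{k,l}=\p_{k,l}C_{i,j}$, and the latter also holds for $C'$.

Suppose that $C_{k,1}\equiv C'_{k,1}$ modulo $I^n$ for all $k$. For $n=1$ this is true by Lemma~\ref{slice}. The vectors $\p_1$, $\p_{\mu_A}$ and $C_{k,1}^{\,l}\p_1$ $(1\le l<a_k)$ specialize to the flat frame at the origin, so they form an $R$-basis. Expanding $u\in V$ in this basis, we get
\[
u=f\p_1+g\,\p_{\mu_A}+\sum_{k,l} f_{k,l}\,C_{k,1}^{\,l}\p_1,
\qquad
C_u=f\,\mathrm{Id}+g\,C_{\p_{\mu_A}}+\sum_{k,l} f_{k,l}\,C_{k,1}^{\,l},
\]
where the second formula follows from the first by associativity. Modulo $I^n$ the first formula also holds with $C'$ in place of $C$, and hence so does the second. Thus $C_u\equiv C'_u$ modulo $I^n$. Since $\p_{k,1}$ preserves $I^n$,
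\[
\p_{i,j}(C_{k,1}-C'_{k,1})=\p_{k,1}(C_{i,j}-C'_{i,j})\equiv0\pmod{I^n}.
\]
By \eqref{taylor}, $C_{k,1}\equiv C'_{k,1}$ modulo $I^{n+1}$.

By induction, $C_u=C'_u$ for all $u\in V$, so $\Phi_0$ and $\Phi'_0$ have the same third derivatives. Neither has terms of order less than three, because every $t_{i,j}$ has weight less than $1$.
\end{proof}

\subsection{$\Phi_m$ is determined}\label{s2}

\begin{prop}\label{positive}
We have $\Phi_m=\Phi'_m$ for all $m\ge1$.
\end{prop}

\begin{proof}
The two products $*$ coincide by Proposition~\ref{zero}. Assume that $\Phi_k=\Phi'_k$ for $k<m$, and put $\psi=\Phi_m-\Phi'_m$. By \eqref{key},
\begin{equation}\label{kernel}
(u*v)(\psi q^m)=0\qquad(u,v\in V).
\end{equation}
Applied to \eqref{top}, this gives $t_{i,1}\p_{i,1}\psi\equiv m\psi$ modulo $I$ whenever $a_i\ge2$. Therefore $\psi\equiv c\,\sigma^m$ modulo $I$ for a constant $c$. If $m=1$, then $c=0$ by (vi). If $m\ge2$, then $c=0$ because $\sigma^mq^m$ has degree $2m\ne2$. Hence $\psi\in I$.

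Suppose that $\psi\in I^n$ with $n\ge1$. All first derivatives of $\psi$ then lie in $I^{n-1}$. So \eqref{kernel}, applied to \eqref{shift}, gives $\p_{i,j}\psi\in I\cdot I^{n-1}$ for $j\ge2$, and $\psi\in I^{n+1}$ by \eqref{taylor}. It follows that $\psi=0$.
\end{proof}

This proves the uniqueness in Theorem~\ref{first}.

\begin{rem}
We never used that $A$ has only three entries. For $A=(a_1,\dots,a_r)$ with $r\ge3$, and with $\mu_A$, $\chi_A$, $\sigma$ given by the same formulas, the same argument proves the uniqueness in \cite[Theorem~3.1]{sh}.
\end{rem}

\subsection{Condition (iv) can be weakened}\label{s3}

Nothing in this subsection is used in the proof of Theorem~\ref{first}.

\begin{prop}\label{sep}
Assume {\rm (i)--(iii)}, {\rm (v)} and {\rm (vi)} in normalized coordinates. If at most one $a_i$ equals $2$, then {\rm (iv)} holds. If exactly two of the $a_i$ equal $2$, then {\rm (iv$'$)} implies {\rm (iv)}.
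\end{prop}

\begin{proof}
We call $i$ the \emph{branch} of $t_{i,j}$ and of $\p_{i,j}$, and give $\p_{i,j}$ the weight of $t_{i,j}$. A monomial is \emph{mixed} if it involves at least two branches, and its \emph{length} is its number of factors. For a monomial $W$ in the $\p_{i,j}$, put $\langle W\rangle=(W\Phi_0)(0)$. This vanishes unless $W$ has weight $2$.

For $u,v\in V$, let $u\cdot v$ be the $V$-component of $u*v$ at the origin, and set $\p_{i,j}=0$ for $j\ge a_i$. By (v) and homogeneity, $\p_{i,j}\cdot\p_{i,k}=\p_{i,j+k}$, and products across different branches vanish.

Suppose that (iv) fails, and let $n$ be the least length of a mixed $W$ with $\langle W\rangle\ne0$. Then $n\ge4$.

\smallskip
\noindent\emph{Step 1. We have $n=4$, and every such $W$ of length $4$ involves only branches with $a_i=2$.}

Let $u_1u_2u_3u_4w$ be a mixed monomial, where $w$ has length $n-3$ and each $u_k$ is a single factor. Apply $w$ to the WDVV equation
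\[
\{u_1u_2\Phi_0,u_3u_4\Phi_0\}=\{u_1u_3\Phi_0,u_2u_4\Phi_0\}
\]
and evaluate at the origin. A term in which both factors receive part of $w$ contains a mixed bracket of length less than $n$, and vanishes. What remains is
\[
\langle(u_1\cdot u_2)u_3u_4w\rangle+\langle u_1u_2(u_3\cdot u_4)w\rangle
=\langle(u_1\cdot u_3)u_2u_4w\rangle+\langle u_1u_3(u_2\cdot u_4)w\rangle.
\]
Take $u_1=\p_{i,j-1}$ and $u_2=\p_{i,1}$ with $j\ge2$. For factors $u,v$ outside the branch $i$ we obtain
\begin{align}
\langle\p_{i,j}\p_{i,k}\,uw\rangle&=\langle\p_{i,1}\p_{i,j+k-1}\,uw\rangle,\label{r1}\\
\langle\p_{i,j}\,uvw\rangle&=-\langle\p_{i,1}\p_{i,j-1}(u\cdot v)w\rangle.\label{r2}
\end{align}
Equation \eqref{r1} holds trivially for $j=1$ too.

Let $W$ be mixed of length $n$ with $\langle W\rangle\ne0$, and suppose that it has a factor $\p_{i,j}$ with $j\ge2$. By \eqref{r2}, only two branches occur in $W$. The right side of \eqref{r1} vanishes for $j+k>a_i$, so any two factors of $W$ from one branch have total weight at least $1$. We exclude the three possibilities in turn.
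\begin{enumerate}
\item[(a)] Both branches occur at least twice. Then $W$ consists of two pairs of weight exactly $1$. The pair $u,v$ outside the branch $i$ has $u\cdot v=0$, and \eqref{r2} gives $\langle W\rangle=0$.
\item[(b)] One branch contributes a single factor $\p_{k,l}$, with $l\ge2$. Applying \eqref{r2} to this factor gives either zero or a monomial as in (a).
\item[(c)] One branch contributes a single factor $\p_{k,1}$. The remaining $n-1\ge3$ factors lie in the branch $i$, and $a_i\ge3$. Using \eqref{r1} twice, we may assume that two of them are $\p_{i,1}$. The weight is then at least $2(1-1/a_i)+1/a_i+1/2>2$.
\end{enumerate}
Hence all factors of $W$ have the form $\p_{i,1}$, of weight at least $1/2$. This forces $n=4$ and $a_i=2$ for each factor. Step 1 follows, and with it the first assertion.

\smallskip
\noindent\emph{Step 2. The case where exactly two of the $a_i$ equal $2$ and {\rm (iv$'$)} holds.}

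Let $y,z$ be the variables of these two branches. Then $\sigma=yz\tau$, where $\tau=1$ if $A=(1,2,2)$ and $\tau=t_{3,1}$ otherwise. Let $Q=\sum_{k=0}^4c_ky^{4-k}z^k$ be the part of $\Phi_0$ involving only $y,z$. By Step 1, $Q$ contains every term of $\Phi_0$ of length at most $4$ which is divisible by $y$ or $z$, and $(c_1,c_2,c_3)\ne(0,0,0)$. Let $h(y,z)\tau$ be the part of $\Phi_1$ spanned by $y^2\tau$, $yz\tau$ and $z^2\tau$.

Equation \eqref{wdvv} for $(\p_y,\p_y,\p_z,\p_z)$ is
\[
\tfrac12(\p_y^2+\p_z^2)\p_{\mu_A}\Phi+\{\p_y^2\Phi,\p_z^2\Phi\}=\{\p_y\p_z\Phi,\p_y\p_z\Phi\}.
\]
The third derivatives of $\Phi_0$ which occur here contain neither the monomial $1$ nor the monomial $\tau$. So the coefficient of $\tau q$ gives $(\p_y^2+\p_z^2)h=0$. Together with (iv$'$) and (vi), this shows that $h=yz$.

By Lemma~\ref{linear}, $\{\p_y\p_z\Phi_0,\Phi_1\}=0$. By homogeneity no monomial of $\Phi_1$ is shorter than $\sigma$. The terms $y^2\tau$, $yz\tau$, $z^2\tau$ of this equation therefore give
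\[
0=\{\p_y\p_zQ,\,yz\}=8c_2(y^2+z^2)+12(c_1+c_3)yz.
\]
Since $c_1=c_3$ by (iv$'$), we get $c_1=c_2=c_3=0$, a contradiction.
\end{proof}

\section{The Gromov--Witten Theory for Orbifold Projective Lines}\label{gw}

It remains to prove existence, for which we follow the route of \cite[Section~4]{ist}. A basis of $H^*_{orb}(\PP^1_A,\CC)$ consists of the unit $\Delta_1$, the class $\Delta_{\mu_A}$ of an ordinary point, and the units $\Delta_{i,j}$ of the twisted sectors. The sector $(i,j)$ is a copy of $B(\ZZ/a_i\ZZ)$ at the $i$-th orbifold point, and $\Delta_{i,j}$ has orbifold degree $2j/a_i$. Let $t_1,t_{\mu_A},t_{i,j}$ be the dual coordinates. Write $\langle\gamma_1,\dots,\gamma_n\rangle_{0,n,m}$ for the genus zero invariants of degree $m\in\ZZ_{\ge0}$, so that
\[
\F_0^{\PP^1_A}=\sum_{n,m}\frac1{n!}\langle{\bf t},\dots,{\bf t}\rangle_{0,n,m},\qquad
{\bf t}=t_1\Delta_1+\sum_{i,j}t_{i,j}\Delta_{i,j}+t_{\mu_A}\Delta_{\mu_A}.
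\]
We quote the following from the general theory.

\begin{prop}[\cite{agv,cr}]\label{axioms}
These invariants satisfy the fundamental class axiom, the divisor axiom, and the WDVV equations for the orbifold Poincar\'e pairing $\eta$. For homogeneous classes, $\langle\gamma_1,\dots,\gamma_n\rangle_{0,n,m}$ vanishes unless
\begin{equation}\label{dim}
\sum_{k=1}^n\Big(1-\frac12\deg_{orb}\gamma_k\Big)+m\chi_A=2.
\end{equation}
\end{prop}

\begin{thm}\label{second}
The potential $\F_0^{\PP^1_A}$ defines a formal Frobenius manifold of rank $\mu_A$ and dimension one which has the properties {\rm (i)--(vi)}, and the above coordinates are normalized.
\end{thm}

\subsection{Conditions (i), (ii) and (iii)}

The orbifold Poincar\'e pairing matches the sector $(i,j)$ with $(i,a_i-j)$, and $B(\ZZ/a_i\ZZ)$ has degree $1/a_i$. This gives (ii). The fundamental class and divisor axioms put $\F_0^{\PP^1_A}$ in the form \eqref{potential}, and \eqref{dim} says that $E\Phi=2\Phi$ for the vector field $E$ of (i). With the WDVV equations, we obtain a Frobenius manifold of dimension one satisfying (i)--(iii).

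\subsection{Conditions (iv) and (v)}

A connected curve mapped with degree zero meets at most one orbifold point of the target, so (iv) holds.

By \eqref{dim}, $\langle\Delta_{i,j},\Delta_{i,k},\Delta_{i,l}\rangle_{0,3,0}$ vanishes unless $j+k+l=a_i$. In that case the moduli stack is $B(\ZZ/a_i\ZZ)$, which has the expected dimension zero, and the invariant is $1/a_i$. In the limit algebra we therefore have $\Delta_{i,1}^j=\Delta_{i,j}$ and $a_i\Delta_{i,1}^{a_i}=\Delta_{\mu_A}$, while $\Delta_{i,1}\Delta_{k,1}=0$ for $i\ne k$. Send $x_i$ to $\Delta_{i,1}$ if $a_i\ge2$, and to $\Delta_{\mu_A}$ if $a_i=1$. This maps the quotient ring in (v) onto the limit algebra. The quotient ring is spanned by $\mu_A$ elements, so the map is an isomorphism, and (v) holds in normalized form.

\subsection{Condition (vi)}

Let $r\le3$ be the number of $i$ with $a_i\ge2$. The coefficient of $\sigma q$ is the degree one invariant with one insertion $\Delta_{i,1}$ for each such $i$.

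Consider a twisted stable map in the corresponding moduli stack. Its source has exactly one component which is not contracted. By stability, a contracted tree attached to this component would carry at least two markings. This is impossible, since the markings have distinct images. So the source is irreducible, and the map is an isomorphism on coarse curves. The sector $(i,1)$ corresponds to a generator of $\ZZ/a_i\ZZ$ and the map is representable, so it also identifies the stabilizers. It is thus an isomorphism of orbifolds.

Hence the moduli stack has a single point, the identity of $\PP^1_A$, which has no nontrivial automorphisms. This point is unobstructed, because
\[
H^1(\PP^1_A,\T_{\PP^1_A})=H^1(\PP^1,\O(2-r))=0.
\]
The invariant is therefore $1$. This completes the proofs of Theorem~\ref{second} and Theorem~\ref{first}.\qed

\end{document}
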